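# A one-page proof of the rainbow threshold theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell, Frieze and Marbach proved a rainbow version of the Frankston–Kahn–Narayanan–Park theorem on spread hypergraphs, under two additional hypotheses. Han and Yuan removed these hypotheses by combining the uncoloured theorem with a coupling argument. We give a direct proof of the unrestricted result, with explicit constants, that uses neither the uncoloured theorem nor the coupling. Its only tools are the inequalities of Jensen and Markov.

## 1. The theorem

A *hypergraph* $\mathcal H$ on a nonempty finite set $X$ is a nonempty finite collection of subsets of $X$, called edges, with repeats allowed. It is *$r$-bounded* if every edge has at most $r$ elements. It is *$\kappa$-spread* if a uniformly random edge $E$ satisfies
$$\mathbb P(Y\subseteq E)\le \kappa^{-|Y|}\qquad\text{for all }Y\subseteq X.$$

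Colour the elements of $X$ independently and uniformly from $[q]=\{1,\dots,q\}$. An edge is *rainbow* if its elements have distinct colours. Let $X_p$ contain each element of $X$ independently with probability $p$, and let $X_m$ be a uniformly random $m$-subset of $X$. Both sets are independent of the colouring.

**Theorem.** *Let $\mathcal H$ be an $r$-bounded, $\kappa$-spread hypergraph on $X$, let $q\ge r\ge1$, and let $k$ be a positive integer.*

*(a) If $4ek/\kappa\le p\le 1$, then $X_p$ contains a rainbow edge with probability at least $1-r2^{-k}$.*

*(b) If $8ek|X|/\kappa\le m\le |X|$, then $X_m$ contains a rainbow edge with probability at least $1-2r2^{-k}$.*

For $r\ge2$, take $k=\lfloor 2\log_2 r\rfloor$ in (b). Then
$$m\ge \frac{44\,|X|\log_2 r}{\kappa}\quad\Longrightarrow\quad \mathbb P(X_m\text{ contains a rainbow edge})\ge 1-\frac4r .$$
This is the main theorem of Bell, Frieze and Marbach [3, Theorem 2], without their hypotheses $\kappa=\Omega(r)$ and $|X|\le\kappa^2r/\log^5r$.

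### Previous proofs

The uncoloured statement, often called the spread lemma, is due to Frankston, Kahn, Narayanan and Park [4], building on Alweiss, Lovett, Wu and Zhang [1]. Short proofs of it, or of stronger statements, appear in [7, 8, 9, 11, 12, 13, 14]. They expose the random set in rounds and analyse each round conditionally on the earlier ones.

Colours obstruct this scheme: an edge may need a vertex in one colour after an earlier round has given it another. Two ways around the obstruction have been used.

* **Bell, Frieze and Marbach [3]** discard the conflicting coloured edges in every round. They count the survivors with Janson's inequality and track how the spread deteriorates. This is where their extra hypotheses arise.
* **Han and Yuan [5, Theorem 3]** removed those hypotheses, with the simplest previous proof that I know. They lift $\mathcal H$ to a spread hypergraph on $X\times[q]$ and apply the spread lemma to it as a black box. This solves the problem in a different model, in which a vertex may receive several colours. They then return to the true model one vertex at a time, using McDiarmid's coupling [6].

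### What is new

The contribution is the proof. Up to constants, the statement is that of [5]. The exponential error bound also follows by combining their argument with [2] or [11].

We fix one linear order on all possible solutions, lend the random set a random solution, and look at the *first* solution that is then available. This gives two simplifications.

1. **Colour conflicts need no separate argument.** We never condition on earlier rounds, so a conflicting colour can simply be overwritten. Destroying something outside the first solution does not change which solution is first. This observation, display (2) below, replaces the auxiliary model and the coupling of [5].
2. **The spread lemma is not needed.** One moment estimate and one deterministic inequality take its place. There are no residual hypergraphs, bad edges, failed rounds or concentration bounds. With the colours deleted, the same argument proves the spread lemma itself (Remark 1).

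Several ingredients have precedents. Adding a random edge to the random set, and encoding the missing part as a subset of a canonical edge, comes from [1, 4]; see [7] for the planting viewpoint. Choosing the missing part extremally is the idea of Park and Pham [9], and Pham [10] makes such a choice on several scales at once. Tracking the expected size of the missing part follows Rao [11] and Tao [13]. The calculation behind (1) is in [3, 5]. No result from these papers is assumed.

## 2. The proof

We first prove (a).

### Tokens

A *token* is a triple $(x,c,t)\in X\times[q]\times[k]$, whose entries are its *vertex*, *colour* and *time*. A set of tokens is *proper* if no two of them have the same vertex. A *solution* is a proper set of tokens whose vertices form an edge of $\mathcal H$ and whose colours are distinct.

Let $c(x)$ be the random colour of $x$. Give each $x$ an independent uniform time $t(x)\in[k]$, and put
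$$W=\{(x,c(x),t(x)) : x\in X_p\}.$$
Then $X_p$ contains a rainbow edge if and only if $W$ contains a solution.

Independently of $W$, choose a uniformly random edge $E$ and then a uniformly random injection $h:E\to[q]$. For each $i\in[k]$, the set
$$H_i=\{(x,h(x),i):x\in E\}$$
is a solution. Every proper set $S$ of $s$ tokens satisfies
$$\mathbb P(S\subseteq H_i)\le\Big(\frac{e}{\kappa q}\Big)^{s}\le\Big(\frac{p}{4qk}\Big)^{s}=4^{-s}\,\mathbb P(S\subseteq W).\tag{1}$$
Indeed, the left side is $0$ if $s>q$. Otherwise it is at most $\kappa^{-s}/\big(q(q-1)\cdots(q-s+1)\big)$, and $q(q-1)\cdots(q-s+1)\ge (q!)^{s/q}\ge(q/e)^s$.

### The first solution

Let $n_t(G)$ be the number of tokens of time $t$ in $G$. List all solutions in increasing lexicographic order of $(n_k(G),\dots,n_1(G))$, breaking ties once and for all. Thus solutions that avoid late tokens come first.

Let $G_i$ be the first solution contained in $W\cup H_i$. Let $B_i=G_i\setminus W$ be the set of tokens that it borrows from $H_i$, and put
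$$a_i=n_i(G_i),\qquad b_i=|B_i|.$$

**Claim 1.** *For $1\le i<k$ we have $a_{i+1}\le b_i$.*

*Proof.* Since $G_i$ comes no later than $H_i$ in the list, it has no token of time greater than $i$. Change the time of each token of $B_i$ from $i$ to $i+1$. This turns $G_i$ into a solution contained in $W\cup H_{i+1}$, with exactly $b_i$ tokens of time $i+1$ and none of greater time. As $G_{i+1}$ comes no later than this solution, $a_{i+1}\le b_i$. $\square$

**Claim 2.** *For $1\le i\le k$ we have $\mathbb E\,b_i\le\frac12\,\mathbb E\,a_i$.*

*Proof.* For a proper set $S$, let $W^S$ be $W$ *overwritten* by $S$: delete from $W$ the tokens whose vertices occur in $S$, and then add $S$. Different vertices behave independently, so $W^S$ has the law of $W$ conditioned on $S\subseteq W$.

Since $G_i$ is proper, overwriting by $B_i$ deletes no token of $G_i$. Hence
$$G_i\subseteq W^{B_i}\subseteq W\cup H_i,\tag{2}$$
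and so $G_i$ is also the first solution contained in $W^{B_i}$.

For a set $A$ of tokens, let $L(A)$ be the set of time-$i$ tokens of the first solution contained in $A$, with $L(A)=\varnothing$ if there is no such solution. Define
$$f(S,A)=2^{-|L(A)|}\,\mathbf 1[S\subseteq L(A)].$$
Then $\sum_S f(S,A)=1$, where here and below $S$ ranges over all proper sets.

The tokens of $B_i$ lie in $G_i$ and have time $i$, so (2) gives $f(B_i,W^{B_i})=2^{-a_i}$. Thus $2^{2b_i-a_i}$ is the term $S=B_i$ of the first sum below:
$$
\begin{aligned}
\mathbb E\,2^{2b_i-a_i}
&\le \mathbb E\sum_S 4^{|S|}\,\mathbf 1[S\subseteq H_i]\,f(S,W^S)\\
&=\sum_S 4^{|S|}\,\mathbb P(S\subseteq H_i)\;\mathbb E f(S,W^S) &&\text{by independence of $H_i$ and $W$}\\
&\le\sum_S \mathbb P(S\subseteq W)\;\mathbb E\big[f(S,W)\mid S\subseteq W\big] &&\text{by (1)}\\
&\le\mathbb E\sum_S f(S,W)=1 .
\end{aligned}
$$
By Jensen's inequality, $\mathbb E(2b_i-a_i)\le0$. $\square$

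### Conclusion

Since $a_1\le r$, the two claims give $\mathbb E\,b_k\le r2^{-k}$. If $W$ contains no solution, then $b_k\ge1$. By Markov's inequality this has probability at most $r2^{-k}$, which proves (a).

For (b), let $g(j)$ be the probability that a uniformly random $j$-subset of $X$ contains no rainbow edge. This is nonincreasing in $j$. Apply (a) with $p=m/(2|X|)$. Markov's inequality gives $\mathbb P(|X_p|\le m)\ge\frac12$, so
$$r2^{-k}\ge \mathbb E\,g(|X_p|)\ge \tfrac12\,g(m).\qquad\blacksquare$$

## 3. Remarks

**Remark 1 (the uncoloured theorem).** Delete the colours from the proof. Then $\mathbb P(S\subseteq H_i)\le\kappa^{-|S|}$ and $\mathbb P(S\subseteq W)=(p/k)^{|S|}$. So the bound $\mathbb P(S\subseteq H_i)\le4^{-|S|}\mathbb P(S\subseteq W)$ holds once $p\ge4k/\kappa$, and nothing else changes. Hence $X_p$ contains an edge with probability at least $1-r2^{-k}$ whenever $4k/\kappa\le p\le 1$. This is the spread lemma.

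**Remark 2 (sharpness).** Let $\mathcal H$ consist of all $r$-subsets of $X$. It is $\kappa$-spread with $\kappa=|X|/r$. If $q<r$, no edge is rainbow. If $q=r$, then $X_m$ contains a rainbow edge exactly when it contains every colour. By the coupon collector's problem, success with high probability requires
$$m\ge(1-o(1))\,r\ln r=(1-o(1))\frac{|X|\ln r}{\kappa}.$$
So the condition on $q$ is best possible, and the bound on $m$ is best possible up to the constant.
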